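\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=3cm]{geometry}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{Gl}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\cone}{cone}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Dense Orbits on Grassmannians and Demonet's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

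\begin{abstract}
Demonet's conjecture predicts that an algebra with a dense orbit in every space of projective presentations has only finitely many indecomposable rigid presentations. We reduce it, one vertex at a time, to bimodule problems with a local algebra on one side. For quasi-hereditary algebras these are problems about dense orbits on Grassmannians. We show that a module with dense orbits on all these Grassmannians is distributive, and that its poset is of finite type. It therefore has a conductor square. When the quotient by the conductor is representation-finite, we prove the conjecture for the new vertex, and with it the second brick-Brauer--Thrall conjecture. We have not been able to remove this last hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field. By Richardson's theorem \cite{Ric}, a parabolic subgroup of $\GL_d$ has a dense orbit on its nilradical. Br\"ustle, Hille, Ringel and R\"ohrle \cite{BHRR} realised these orbits as rigid modules over a quasi-hereditary algebra. For a fixed flag length, all of them are direct sums of finitely many indecomposables. Eir\'iksson and Sauter \cite{ES} introduced quiver-graded Richardson orbits and gave a similar translation. In their setting a dense orbit can fail to exist, and there can be infinitely many rigid indecomposables.

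It is natural to ask whether the second failure forces the first. The question makes sense for every finite-dimensional algebra $A$. Call $A$ \emph{E-finite} if $\Aut(P_1)\times\Aut(P_0)$ has a dense orbit on $\Hom_A(P_1,P_0)$ for all projective modules $P_0,P_1$. \emph{Demonet's conjecture}, posed in \cite[Question 3.49]{De}, says that an E-finite algebra is $\tau$-tilting finite. Mousavand and Paquette \cite{MP} showed that it implies the \emph{second brick-Brauer--Thrall conjecture}: an algebra with infinitely many bricks has infinitely many bricks of one dimension. Both conjectures are open.

Our aim was to prove them for all quasi-hereditary algebras, and we fall short of it. We reduce this case to a problem about subspaces, determine the combinatorial shape of that problem, and solve it under one further hypothesis.

In Section \ref{sec:rigid} we collect what we need on rigid presentations and torsion classes. In Section \ref{sec:vertex} we fix an indecomposable projective module $P=Ae$ and put $B=A/AeA$. Let $\cS$ be the set of two-term complexes $T$ such that $T\oplus P[1]$ is basic silting. For $T\in\cS$ the algebras $\End(T)$ and $\End(P)$ act on
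\[
U_T=\Hom(T,P[1]).
\]
We call such a bimodule \emph{prehomogeneous} if its matrix problem has a dense orbit in every dimension vector. We call it \emph{complete} if its rigid cones cover all real dimension vectors, cf.\ Definition \ref{def:pre}.

\begin{thm}\label{thm:red}
Assume that $B$ is $\tau$-tilting finite. Then $\cS$ is finite, and the following hold.
\begin{enumerate}
\item $A$ is E-finite if and only if every $U_T$ is prehomogeneous.
\item If every $U_T$ is complete, then $A$ is $\tau$-tilting finite.
\end{enumerate}
\end{thm}

For a quasi-hereditary algebra one can choose $P$ with $\End(P)=k$ and with $B$ quasi-hereditary. Then $U_T$ is just a module, and prehomogeneity means that certain groups have dense orbits on all Grassmannians of a vector space. We study such modules in Section \ref{sec:pre}.

A module $U$ with a distributive lattice of submodules determines the poset $\cP(U)$ of its local submodules. The acting algebra maps into the incidence algebra of $\cP(U)$. We call the quotient of its image by the conductor the \emph{gluing algebra} $D(U)$, cf.\ Definition \ref{def:glue}.

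\begin{thm}\label{thm:pre}
Let $U$ be a prehomogeneous module over a finite-dimensional algebra.
\begin{enumerate}
\item $U$ is distributive, and $\cP(U)$ is a poset of finite representation type.
\item If $D(U)$ is representation-finite, then $U$ is complete.
\end{enumerate}
\end{thm}

Together these give our main result.

\begin{thm}\label{thm:main}
Assume that $\End(P)=k$ and that $B$ is $\tau$-tilting finite. Assume also that $D(U_T)$ is representation-finite for every $T\in\cS$ with $U_T$ distributive. Then the following are equivalent:
\begin{enumerate}
\item $A$ is $\tau$-tilting finite;
\item $A$ has only finitely many bricks of each dimension;
\item $A$ is E-finite.
\end{enumerate}
\end{thm}

The hypothesis on $D(U_T)$ only involves the indecomposable summands $T_i$ of $T$ with $\dim\Hom(T_i,P[1])\geq2$. It allows both $B$ and $\End(T)$ to be wild. If there are no such summands, we get a combinatorial test for $\tau$-tilting finiteness, cf.\ Corollary \ref{cor:kleiner}.

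The closest earlier work is that of Wang \cite{Wa}. It treats a one-point extension $B[E]$ through the Grassmannians of the spaces $\Hom(E,N)$, assuming that $E$ maps nontrivially to only finitely many indecomposable $B$-modules. We use silting complexes in place of the modules $N$, so this assumption is not needed, and our new vertex need not be a source.

Several of our tools are classical. Reduction to subspace problems goes back to Nazarova and Roiter \cite{NR}, and passing from $A$ to $B$ is a case of Jasso's reduction \cite{Ja}. The poset of a subspace problem is familiar in finite representation type, cf.\ \cite{BNRS}; here we only assume dense orbits. Conductor squares come from integral representation theory \cite{GR}. Resolutions of length one by modules from a finite list are in the spirit of Igusa and Todorov \cite{IT}.

We end with examples in Section \ref{sec:ex}. One of them shows that the hypothesis on the gluing algebra is not automatic.

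\section{Rigid presentations}\label{sec:rigid}

All algebras are basic and finite-dimensional, and all modules are finite-dimensional left modules. We write $\hom$ for $\dim\Hom$.

\subsection{Recollections}
Let $A$ have primitive idempotents $e_1,\dots,e_n$. We identify $K_0(\proj A)_\R$ with $\R^n$ by the basis of indecomposable projectives, and put $x(N)=\sum_ix_i\dim e_iN$ for a module $N$. Inequalities between vectors are taken in each coordinate, and $|x|=\sum_i|x_i|$.

A \emph{presentation} is a complex of projectives $Z=(Z^{-1}\to Z^0)$, viewed in the homotopy category. Its class is $[Z]=[Z^0]-[Z^{-1}]$. Let $\epsilon(Z,N)$ be the dimension of the cokernel of $\Hom(Z^0,N)\to\Hom(Z^{-1},N)$. This cokernel is right exact in $N$ and contains $\Ext^1(H^0Z,N)$. With $\nu$ the Nakayama functor, we have
\begin{gather*}
[Z](N)=\hom(H^0Z,N)-\epsilon(Z,N),\qquad \epsilon(Z,N)=\hom(N,H^{-1}\nu Z),\\
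\hom(Z,Z'[1])=\epsilon(Z,H^0Z').
\end{gather*}

We call $Z$ \emph{rigid} if $\Hom(Z,Z[1])=0$. This holds if and only if the differential of $Z$ has a dense orbit. The \emph{rigid cone} $\cone(Z)$ is the closed cone spanned by the classes of the summands of $Z$. We use the following facts.
\begin{itemize}
\item[(F1)] A rigid presentation is determined by its class. If a class $x$ is represented by a rigid presentation $Z_x$, then a general map between any two projectives with difference $x$ is rigid. See \cite{AIR,DF}.
\item[(F2)] Every rigid presentation is a summand of a maximal one, called \emph{silting}. The indecomposable summands of a basic silting presentation $T$ give a basis of $K_0(\proj A)$. The classes $\{N\mid\epsilon(T,N)=0\}$ and $\{N\mid\Hom(H^0T,N)=0\}$ form a torsion pair. See \cite{AIR}.
\item[(F3)] By definition, $A$ is $\tau$-tilting finite if it has only finitely many indecomposable rigid presentations. This holds if and only if $A$ has only finitely many bricks \cite{DIJ}, and if and only if the rigid cones cover $\R^n$ \cite{As}.
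\item[(F4)] If $A$ is not E-finite, then it has infinitely many bricks of one dimension vector \cite[Theorem A]{MP}.
\end{itemize}

The next formula is known, cf.\ \cite{Fe}.

\begin{lemma}\label{lem:max}
If $Z$ is rigid, then $\hom(H^0Z,N)=\max_{N'\subset N}[Z](N')$.
\end{lemma}

\begin{proof}
We always have $[Z](N')\leq\hom(H^0Z,N')\leq\hom(H^0Z,N)$. Let $N'$ be the trace of $H^0Z$ in $N$. Then $\epsilon(Z,N')=0$ by right exactness, and both inequalities are equalities.
\end{proof}

\subsection{Chains of torsion submodules}
A \emph{torsion chain of length $r$} in a module $M$ is a chain $t_1M\subsetneq\dots\subsetneq t_rM$ of torsion submodules, for torsion classes $\cT_1\subset\dots\subset\cT_r$. We write $M_x=H^0Z_x$.

\begin{prp}\label{prp:long}
Let $O\subset\R^n$ be an open cone in which every integer point is the class of a rigid presentation. Suppose that $\theta\in O$ lies in no rigid cone. Then the modules $M_x$, for integer points $x\in O$, have torsion chains of unbounded length.
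\end{prp}

\begin{proof}
Call a point \emph{regular} if it lies in the interior of a silting cone. The regular points are dense in $O$, because each rational point of $O$ lies in a silting cone.

Let $y$ be regular, and let $(\cT_y,\cF_y)$ be the torsion pair of its cone. Then $y$ is positive on the nonzero modules in $\cT_y$ and negative on those in $\cF_y$. If $y\leq y'$ are regular, it follows that $\cT_y\cap\cF_{y'}=0$, and so $\cT_y\subset\cT_{y'}$.

Let $V$ be the smallest rational subspace containing $\theta$. Fix a regular point $y<\theta$, with silting presentation $T=\bigoplus T_i$. For an integer point $x\in O$, let $L$ be the torsion-free quotient of $M_x$ for $(\cT_y,\cF_y)$. Then
\[
-[T_i](L)=\epsilon(T_i,L)=\epsilon(T_i,M_x)=\hom(M_x,H^{-1}\nu T_i).
\]
By Lemma \ref{lem:max}, the right side is the maximum of finitely many integral linear forms in $x$. Any two of them that agree at $\theta$ agree on $V$. Since the $[T_i]$ are a basis, there is a rational linear map $\ell_y$ on $V$ with
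\[
\underline{\dim}\,L=\ell_y(x)
\]
for all integer points $x$ in an open cone around $\theta$ in $V$. Put $q_y(x)=x(\ell_y(x))$. This is a rational quadratic form on $V$. At the points just considered it equals $\hom(M_x,L)$, because $\epsilon(Z_x,L)=0$.

We claim that $q_y(\theta)>0$. Shrink the open cone so that it misses $\cone(T)$, and so that each of its points has a positive multiple greater than $y$. For an integer point $x$ in it, $x$ is nonnegative on all quotients of $H^0T$. Lemma \ref{lem:max} then gives $\epsilon(Z_x,H^0T)=0$. If $L$ were zero, we would also have $\epsilon(T,M_x)=0$. Then $Z_x\oplus T$ would be rigid and $x\in\cone(T)$, which is excluded.

Thus $q_y$ is positive at all rational points of $V$ near $\theta$. If $q_y(\theta)=0$, then $\theta$ is a local minimum of $q_y$ and lies in its radical. The radical is rational, so it would be all of $V$. This contradiction proves the claim.

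Next, $y(L)\leq0$ and $\dim L\leq|x|\dim A$. Passing to the limit gives
\[
0<q_y(\theta)\leq(\theta-y)(\ell_y(\theta))\leq|\theta-y|\,|\theta|\dim A.
\]
For every $r$ we can therefore choose regular points $y_1<\dots<y_r<\theta$ with distinct values $q_{y_j}(\theta)$. Let $x\in V$ be an integer point whose direction is close enough to that of $\theta$. Then the values $q_{y_j}(x)$ are distinct. Hence so are the torsion submodules of $M_x$ for the classes $\cT_{y_j}$.
\end{proof}

\begin{lemma}\label{lem:short}
Let $C$ be a module with $c$ isomorphism classes of indecomposable summands, and let $M=H^0Z$ with $Z$ rigid. Suppose that every quotient $L$ of $M$ fits into an exact sequence
\[
0\to C_1\to C_0\to L\to0,\qquad C_0,C_1\in\add C.
\]
Then every torsion chain in $M$ has length at most $c+2$.
\end{lemma}

\begin{proof}
Take a chain of length $r$ and put $L_j=M/t_jM$. Choose a sequence as above for $L_j$, and let $\phi_j=\hom(C_0,-)-\hom(C_1,-)$. Then $\phi_j(N)\leq\hom(L_j,N)$, with equality if $\Ext^1(L_j,N)=0$.

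Let $j\leq l$. We have $\Hom(t_jM,L_l)=0$ and $\Ext^1(M,L_l)=0$. Hence $\Ext^1(L_j,L_l)=0$ and
\[
\phi_j(L_l)=\hom(L_j,L_l)=\hom(M,L_l).
\]
On the other hand, the projection $M\to L_{j-1}$ does not factor through $L_j$. So $\phi_j(L_{j-1})<\hom(M,L_{j-1})$.

The $r-1$ functions $\hom(M,-)-\phi_j$ with $2\leq j\leq r$ thus give an invertible triangular matrix on $L_1,\dots,L_{r-1}$. They lie in a space of functions of dimension at most $c+1$.
\end{proof}

\section{Removing a vertex}\label{sec:vertex}

\subsection{Prehomogeneous bimodules}
Let $\Gamma$ be an algebra with primitive idempotents $f_1,\dots,f_t$, and let $U$ be a $\Gamma$-module. Let $R$ be a local algebra acting on $U$ by $\Gamma$-endomorphisms. Put $Q_a=\bigoplus_i(\Gamma f_i)^{a_i}$. We consider homomorphisms $z\colon Q_a\to U^m$, and call $(a,m)$ the \emph{dimension vector} of $z$. We say that $z$ is \emph{rigid} if
\begin{equation}\label{eq:rigid}
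\Hom(Q_a,U^m)=z\End(Q_a)+\mathrm{M}_m(R)\,z.
\end{equation}
The stabiliser of $z$ in $\Aut(Q_a)\times\GL_m(R)$ is open in the kernel of the tangent map. So $z$ is rigid if and only if its orbit is dense.

\begin{defn}\label{def:pre}
We call $U$ \emph{prehomogeneous} if there is a rigid map of every dimension vector. We call $U$ \emph{complete} if every real vector $(a,m)\geq0$ is a nonnegative combination of the dimension vectors of the summands of some rigid map. When we speak of a prehomogeneous or complete \emph{module}, we take $R=k$.
\end{defn}

\subsection{The reduction}
Let $P=Ae$, $B$ and $\cS$ be as in the introduction, and assume that $B$ is $\tau$-tilting finite. For $T\in\cS$ we have $\Hom(P,T)=0$. So $H^0T$ is a $B$-module, and it is $\tau$-rigid over $B$. It follows that $\cS$ is finite, cf.\ \cite{AIR}.

\begin{lemma}\label{lem:cover}
The sets $\cone(T)+\R[P]$, for $T\in\cS$, cover $\R^n$.
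\end{lemma}

\begin{proof}
These are finitely many closed cones, so it suffices to cover the integer points. Write such a point as $[P_0]-[P_1]$, and choose $h>\hom(P,P_0)$. Let $Z$ be a general map $P_1\oplus P^h\to P_0$. Then $eH^0Z=0$, and $P[1]$ is a summand of $Z$.

The presentation $B\otimes_AZ$ is general over $B$, hence rigid. Since $H^0Z$ is a $B$-module,
\[
\epsilon(Z,H^0Z)=\epsilon(B\otimes_AZ,H^0Z)=0.
\]
So $Z$ is rigid, and it lies in $\add(T\oplus P[1])$ for some $T\in\cS$.
\end{proof}

Fix $T\in\cS$. Take $\Gamma=\End(T)^{\mathrm{op}}$, $R=\End(P)$ and $U=U_T$. Maps $Q_a\to U^m$ are then the same as maps $z\colon T_a\to P^m[1]$, where $T_a=\bigoplus_iT_i^{a_i}$. Complete $z$ to a triangle
\[
P^m\longrightarrow Z\longrightarrow T_a\xrightarrow{\ z\ }P^m[1].
\]
Then $Z$ is a presentation of class $[T_a]+m[P]$.

\begin{lemma}\label{lem:triangle}
The presentation $Z$ is rigid if and only if $z$ is rigid. If the class $[T_a]+m[P]$ has a rigid presentation, then there is a rigid map of dimension vector $(a,m)$.
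\end{lemma}

\begin{proof}
We have $\Hom(Z,T_a[1])=0$, so the sequence
\[
\Hom(Z,T_a)\to\Hom(Z,P^m[1])\to\Hom(Z,Z[1])\to0
\]
is exact. Its middle term is $\Hom(T_a,P^m[1])/\mathrm{M}_m(R)z$. Since $\Hom(P,T_a)=0$, every map $Z\to T_a$ comes from an endomorphism of $T_a$. Thus $\Hom(Z,Z[1])$ is the quotient of the left side of \eqref{eq:rigid} by the right side. This proves the first claim.

For the second, a general map $T_a^{-1}\to T_a^0\oplus P^m$ is rigid by (F1). Its first component lies in the dense orbit of the differential of $T_a$. So this rigid presentation sits in a triangle as above.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:red}]
By Lemma \ref{lem:cover}, every $x\in\R^n$ has the form $\sum a_i[T_i]+m[P]$ with $T\in\cS$ and $a\geq0$. If $x$ is integral, then so are $a$ and $m$, by (F2). If $m\leq0$, then $x\in\cone(T\oplus P[1])$. Statement (1) now follows from Lemma \ref{lem:triangle}.

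If $m>0$ and $U_T$ is complete, the same lemma puts $x$ in a rigid cone. So (2) follows from (F3).
\end{proof}

\begin{cor}\label{cor:qh}
If every prehomogeneous module is complete, then Demonet's conjecture holds for all quasi-hereditary algebras. If the same is true of bimodules, for every local algebra $R$, then it holds for all algebras.
\end{cor}

\begin{proof}
The functor $B\otimes_A-$ preserves rigid presentations, so $B$ is E-finite whenever $A$ is. Now use Theorem \ref{thm:red} and induction on $n$. In the quasi-hereditary case take $e$ maximal for the order. Then $eAe=k$ and $B$ is quasi-hereditary.
\end{proof}

\section{Prehomogeneous modules}\label{sec:pre}

From now on $R=k$. Put $V_a=\Hom(Q_a,U)$ and $v=\dim V_a$. Then $U$ is prehomogeneous if and only if $\Aut(Q_a)$ has a dense orbit on $\Gr(m,V_a)$ for all $a$ and all $m\leq v$.

Let $\bar\Gamma$ be the image of $\Gamma$ in $\End_k(U)$. Scalars act trivially on Grassmannians. So if $U$ is prehomogeneous and $v>0$, then
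\begin{equation}\label{eq:count}
\sum_{i,j}a_ia_j\dim f_i\bar\Gamma f_j>m(v-m).
\end{equation}

If $f$ is a sum of some of the $f_i$, we call the $f\Gamma f$-module $fU$ a \emph{corner} of $U$.

\begin{lemma}\label{lem:inherit}
Corners and subquotients of prehomogeneous modules are prehomogeneous.
\end{lemma}

\begin{proof}
Passing to a corner amounts to setting some $a_i$ equal to zero. A submodule of $U$ gives an invariant subspace $V'\subset V_a$. Intersection and projection give dominant equivariant rational maps
\[
\Gr(m+\dim V_a/V',V_a)\dashrightarrow\Gr(m,V'),\qquad \Gr(m,V_a)\dashrightarrow\Gr(m,V_a/V').
\]
These send dense orbits to dense orbits.
\end{proof}

\subsection{The poset of a distributive module}
Recall that $U$ is distributive if and only if it has no subquotient $S\oplus S$ with $S$ simple. Suppose that this holds. Let $\cP=\cP(U)$ be the finite set of local submodules of $U$, ordered by inclusion. Each $p\in\cP$ has a \emph{label} $i(p)$, the vertex of its top. We choose a generator $u_p\in f_{i(p)}U$ of $p$.

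The $u_p$ form a basis of $U$, and the submodules are exactly the spans of the downward closed subsets of $\cP$. Every convex subset of $\cP$ is the poset of a subquotient. Passing to a corner retains the elements with prescribed labels, with their induced order. Two elements with the same label are comparable.

Let $H\subset\End_k(U)$ be the algebra of all maps that preserve every submodule. It is the incidence algebra of $\cP$, with basis the matrix units $E_{qp}\colon u_p\mapsto u_q$ for $q\leq p$. It contains $\bar\Gamma$.

For a vector space $W$, an $H$-submodule of $U\otimes W$ has the form $\bigoplus_pu_p\otimes F_p$, where $F_p\subset F_q\subset W$ for $q\leq p$. We say that $\cP$ has \emph{finite representation type} if there are only finitely many indecomposable systems $(W,(F_p))$.

By Kleiner's theorem \cite{Kl}, this holds if and only if $\cP$ has no full subposet among the \emph{critical} posets
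\[
(1,1,1,1),\quad(2,2,2),\quad(1,3,3),\quad(1,2,5),\quad(N,4).
\]
The brackets denote disjoint unions, a number denotes a chain of that size, and $N$ is the poset $\beta_1>\alpha_1<\beta_2>\alpha_2$.

\begin{proof}[Proof of Theorem \ref{thm:pre} (1)]
The module $S\oplus S$ violates \eqref{eq:count} with $a_i=m=1$. By Lemma \ref{lem:inherit}, $U$ is distributive.

\smallskip
\emph{Step 1: if $p>p'$ have the same label, then the elements incomparable with both form a chain.}
Suppose that $q,q'$ are two such elements and are incomparable. They are incomparable with the whole interval $[p',p]$. So their labels are distinct and do not occur in that interval. We may assume that no element strictly between $p'$ and $p$ has the label of $p$.

Take the subquotient on $[p',p]\cup\{q,q'\}$, and then its corner on the labels of $p,q,q'$. This module has dimension $4$, and the image of the acting algebra has dimension $4$. With $a=(1,1,1)$ and $m=2$ we contradict \eqref{eq:count}.

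\smallskip
\emph{Step 2: if $\cP$ contains a critical subposet, then it contains a convex one.}
An antichain is convex, so we may assume that $\cP$ has no antichain of size four. Choose a critical $\cC$ whose convex hull is as small as possible. Suppose that $x\notin\cC$ lies in this hull. Then $x$ lies between two elements of one component of $\cC$, and is incomparable with all the other components.

Suppose that this component is a chain. The other components contain two incomparable elements, so $x$ must be comparable with every element of the chain. We can then replace the top of the chain by $x$, which makes the hull smaller.

Suppose that the component is $N$. If $\alpha_1<x<\beta_1$, then $x$ is incomparable with $\alpha_2$ and is not above $\beta_2$. We replace $\alpha_1$ by $x$ if $x<\beta_2$, and replace $\beta_1$ by $x$ otherwise. In both cases we get a copy of $N$ with a smaller hull. The case $\alpha_2<x<\beta_2$ is dual. In the remaining case $\alpha_1<x<\beta_2$, and $x$ is incomparable with $\beta_1$ and $\alpha_2$. These three elements and one element of the chain form an antichain of size four. Every case gives a contradiction, so $\cC$ is convex.

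\smallskip
\emph{Step 3.} By Lemma \ref{lem:inherit} it remains to exclude that $\cP$ is itself critical. Give its elements the following weights $w_p$. Those of $N$ are listed in the order $\beta_1,\alpha_1,\beta_2,\alpha_2$.
\[
\begin{array}{c|c|c}
\cP&(w_p)&m\\ \hline
(1,1,1,1)&(1;\,1;\,1;\,1)&2\\
(2,2,2)&(1,1;\,1,1;\,1,1)&3\\
(1,3,3)&(2;\,1,1,1;\,1,1,1)&4\\
(1,2,5)&(3;\,2,2;\,1,1,1,1,1)&6\\
(N,4)&(2,1,1,2;\,1,1,1,1)&5
\end{array}
\]
In each row $\sum_pw_p=2m$ and $\sum_{q\leq p}w_pw_q=m^2$.

By Step 1, the only two elements that can share a label are $\alpha_1$ and $\beta_2$, and they have the same weight. So we can choose $a$ with $a_{i(p)}=w_p$ for all $p$. Since $\bar\Gamma\subset H$, the left side of \eqref{eq:count} is at most $m^2$. The right side equals $m^2$, a contradiction.
\end{proof}

\subsection{The conductor}

\begin{defn}\label{def:glue}
Let $U$ be distributive. The \emph{conductor} $I$ is the largest two-sided ideal of $H$ contained in $\bar\Gamma$. The \emph{gluing algebra} is $D(U)=\bar\Gamma/I$.
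\end{defn}

\begin{lemma}\label{lem:cond}
If $\dim f_iU\leq1$, then $f_i$ vanishes in $D(U)$. This applies in particular when $f_i\Gamma f_i=k$.
\end{lemma}

\begin{proof}
We may assume that exactly one element $p$ has label $i$, so that $f_i$ acts as $E_{pp}$. For $q\leq p$ there is $g\in\bar\Gamma$ with $gu_p=u_q$. Hence $E_{qp}=gE_{pp}$ lies in $\bar\Gamma$. The same argument for the dual module gives $E_{pq}\in\bar\Gamma$ for $q\geq p$. Therefore $HE_{pp}H\subset\bar\Gamma$.

If $f_i\Gamma f_i=k$, then $f_iU$ is a distributive module over $k$, so it has dimension at most one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pre} (2)]
Let $(a,m)\geq0$ be a real vector. If $a=0$ or $m=0$, there is nothing to prove. Let $f$ be the sum of the $f_i$ with $a_i>0$. The gluing algebra of the corner $fU$ is a quotient of $fD(U)f$, so it is representation-finite. Rigid maps for the corner are rigid maps for $U$. We may therefore assume that all coordinates of $(a,m)$ are positive.

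Let $\Lambda$ be the one-point extension of $\Gamma$ by $U$. Its indecomposable projectives are the $\Gamma f_i$ and one further module $P_\omega$, which has radical $U$ and endomorphism ring $k$. Maps $Q_b\to U^h$ are the same as presentations $Q_b\to P_\omega^h$ over $\Lambda$, and the two notions of rigidity agree. Put
\[
O=\Big\{h[P_\omega]-\sum_ib_i[\Gamma f_i]\ \Big|\ h>0,\ b_i>0\Big\},\qquad
\theta=m[P_\omega]-\sum_ia_i[\Gamma f_i].
\]
Every integer point of $O$ has a rigid presentation, because $U$ is prehomogeneous.

Let $x\in O$ be an integer point. Every quotient of $M_x$ is generated by $P_\omega$. So it has the form
\[
X(W,K)=(P_\omega\otimes W)/K
\]
for a vector space $W$ and a $\Gamma$-submodule $K\subset U\otimes W$. The subspace $IK$ lies in $K$, because $I\subset\bar\Gamma$. It is an $H$-submodule, because $I$ is an ideal of $H$. We obtain an exact sequence of $\Lambda$-modules
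\[
0\longrightarrow K/IK\longrightarrow X(W,IK)\longrightarrow X(W,K)\longrightarrow0.
\]

The left term is a $D(U)$-module. The middle term depends additively on a system of subspaces of $W$ indexed by $\cP(U)$. By hypothesis and by part (1), both terms lie in $\add C$ for a single module $C$, independent of $W$ and $K$. Lemma \ref{lem:short} now bounds the length of the torsion chains in all the modules $M_x$. By Proposition \ref{prp:long}, $\theta$ lies in a rigid cone.

Choose a rigid $Z$ such that $\theta$ lies in the relative interior of $\cone(Z)$. This relative interior contains an integer point $x\in O$. By (F1), $Z$ has the same indecomposable summands as $Z_x$. These are all of the form $Q_b\to P_\omega^h$. So $(a,m)$ is a nonnegative combination of the dimension vectors of the summands of a rigid map.
\end{proof}

\subsection{Application to algebras}

\begin{proof}[Proof of Theorem \ref{thm:main}]
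Statement (1) implies (2) by (F3), and (2) implies (3) by (F4). Assume (3). Every $U_T$ is prehomogeneous by Theorem \ref{thm:red} (1). By Theorem \ref{thm:pre} it is distributive, and then complete. Theorem \ref{thm:red} (2) gives (1).
\end{proof}

Lemma \ref{lem:cond} gives a form of the hypothesis that does not mention conductors. Let $\Gamma_T$ be the quotient of $\End(T)$ by the ideal generated by the identities of those indecomposable summands $T_i$ with $\End(T_i)=k$ or $\hom(T_i,P[1])\leq1$. If $U_T$ is distributive, then $D(U_T)$ is a quotient of $\Gamma_T^{\mathrm{op}}$. So we have the following.

\begin{cor}
Assume that $\End(P)=k$, that $B$ is $\tau$-tilting finite, and that every $\Gamma_T$ is representation-finite. Then $A$ satisfies Demonet's conjecture and the second brick-Brauer--Thrall conjecture.
\end{cor}

\begin{cor}\label{cor:kleiner}
Assume that $\End(P)=k$, that $B$ is $\tau$-tilting finite, and that $\hom(T_i,P[1])\leq1$ for every indecomposable summand $T_i$ of every $T\in\cS$. Then $A$ is $\tau$-tilting finite if and only if none of the finitely many posets $\cP(U_T)$ contains a critical subposet.
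\end{cor}

\begin{proof}
Each $U_T$ is multiplicity-free, hence distributive. The condition is necessary by Theorems \ref{thm:red} (1) and \ref{thm:pre} (1).

Conversely, Lemma \ref{lem:cond} gives $D(U_T)=0$, so $\bar\Gamma=H$. Maps $Q_a\to U_T^m$ are then the matrix representations of the poset. By Kleiner's theorem there are finitely many orbits in each dimension vector, and one of them is dense. So $A$ is E-finite, and Theorem \ref{thm:main} applies.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Identified Levi blocks}\label{ex:levi}
Let $H$ be the incidence algebra of a finite poset, with natural module $U$. Label the poset so that elements with equal labels are comparable. Let $\Gamma\subset H$ consist of the matrices whose diagonal entries depend only on the label. The groups $\Aut(Q_a)$ are block pattern groups in which some Levi blocks have been identified. The conductor contains the radical of $H$, so $D(U)$ is semisimple. Hence, for every poset and every such labelling, $U$ is complete as soon as it is prehomogeneous.

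If the poset is a chain, then $U$ is always prehomogeneous. Indeed, $\Aut(Q_a)$ contains the unipotent radical of a parabolic subgroup of $\GL(V_a)$ and maps onto each Levi block. The unipotent radical moves a general subspace to the sum of some whole blocks and a subspace of one further block. The Levi factor of that block is transitive on its subspaces of a given dimension.

With a single label and at least four elements, $\Gamma$ is a local algebra with at least three generators, so it is wild. Thus Theorem \ref{thm:pre} does not restrict the representation type of the acting algebra.

\subsection{The poset does not decide prehomogeneity}
Take the poset $(1,1,2)$, with one label on the chain of size two and two further labels. This poset has finite representation type. The module is not prehomogeneous, by Step 1 in the proof of Theorem \ref{thm:pre} (1).

\subsection{A representation-infinite gluing algebra}
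Let $U=k^6$, and let $\Gamma$ be the algebra of upper triangular matrices $(x_{ij})$ with
\[
x_{11}=x_{33}=x_{55},\qquad x_{22}=x_{44}=x_{66},\qquad x_{12}+x_{34}+x_{56}=0.
\]
It contains all strictly block upper triangular matrices for the blocks $(2,2,2)$. It also maps onto the upper triangular matrices in each of these blocks. The argument of Section \ref{ex:levi}, applied to these blocks, shows that $U$ is prehomogeneous.

The conductor consists of the strictly block upper triangular matrices, so $D(U)$ is the Kronecker algebra. Prehomogeneity alone therefore does not make the gluing algebra representation-finite. By Corollary \ref{cor:qh}, completeness of such modules would settle Demonet's conjecture for all quasi-hereditary algebras. We have not proved it.

\begin{thebibliography}{BHRR}

\bibitem[AIR]{AIR} T. Adachi, O. Iyama and I. Reiten, \emph{$\tau$-tilting theory}, Compos. Math. \textbf{150} (2014), 415--452.

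\bibitem[As]{As} S. Asai, \emph{The wall-chamber structures of the real Grothendieck groups}, Adv. Math. \textbf{381} (2021), 107615.

\bibitem[BNRS]{BNRS} K. I. Belousov, L. A. Nazarova, A. V. Roiter and V. V. Sergeichuk, \emph{Elementary and multielementary representations of vectroids}, Ukrainian Math. J. \textbf{47} (1995), no. 11.

\bibitem[BHRR]{BHRR} T. Br\"ustle, L. Hille, C. M. Ringel and G. R\"ohrle, \emph{The $\Delta$-filtered modules without self-extensions for the Auslander algebra of $k[T]/\langle T^n\rangle$}, Algebr. Represent. Theory \textbf{2} (1999), 295--312.

\bibitem[De]{De} L. Demonet, \emph{Combinatorics of mutations in representation theory}, Habilitation thesis, 2017.

\bibitem[DIJ]{DIJ} L. Demonet, O. Iyama and G. Jasso, \emph{$\tau$-tilting finite algebras, bricks, and $g$-vectors}, Int. Math. Res. Not. (2019), 852--892.

\bibitem[DF]{DF} H. Derksen and J. Fei, \emph{General presentations of algebras}, Adv. Math. \textbf{278} (2015), 210--237.

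\bibitem[ES]{ES} \"O. Eir\'iksson and J. Sauter, \emph{Quiver-graded Richardson orbits}, arXiv preprint, 2017.

\bibitem[Fe]{Fe} J. Fei, \emph{Tropical $F$-polynomials \& general presentations}, J. Lond. Math. Soc. \textbf{107} (2023).

\bibitem[GR]{GR} E. L. Green and I. Reiner, \emph{Integral representations and diagrams}, Michigan Math. J. \textbf{25} (1978), 53--84.

\bibitem[IT]{IT} K. Igusa and G. Todorov, \emph{On the finitistic global dimension conjecture for Artin algebras}, Fields Inst. Commun. \textbf{45} (2005), 201--204.

\bibitem[Ja]{Ja} G. Jasso, \emph{Reduction of $\tau$-tilting modules and torsion pairs}, Int. Math. Res. Not. (2015), 7190--7237.

\bibitem[Kl]{Kl} M. M. Kleiner, \emph{Partially ordered sets of finite type}, Zap. Nauchn. Sem. LOMI \textbf{28} (1972), 32--41.

\bibitem[MP]{MP} K. Mousavand and C. Paquette, \emph{A proof of the second brick-Brauer--Thrall conjecture for $E$-infinite algebras}, arXiv:2609.31417.

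\bibitem[NR]{NR} L. A. Nazarova and A. V. Roiter, \emph{Category matrix problems and the Brauer--Thrall problem}, Institute of Mathematics, Kiev, 1973.

\bibitem[Ric]{Ric} R. W. Richardson, \emph{Conjugacy classes in parabolic subgroups of semisimple algebraic groups}, Bull. London Math. Soc. \textbf{6} (1974), 21--24.

\bibitem[Wa]{Wa} Q. Wang, \emph{On bricks of one-point extension algebras}, arXiv:2608.00395.

\end{thebibliography}

\end{document}
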